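# A short proof of the central limit theorem for the capacity of the range in dimension $d\ge 6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselah, Schapira and Sousi proved that the capacity of the range of simple random walk on $\mathbb Z^d$, $d\ge6$, satisfies a central limit theorem with strictly positive variance. We give a short proof whose only inputs are the central limit theorem for i.i.d. variables and the bound $\sup_x\mathbb P(S_k=x)=O(k^{-d/2})$. Positivity of the variance, the longest part of the original proof, follows from an exact covariance identity and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $X_1,X_2,\dots$ be independent and uniform on the $2d$ unit vectors of $\mathbb Z^d$. Put $S_0=0$ and $S_n=X_1+\dots+X_n$. The capacity of a finite set $A\subset\mathbb Z^d$ is
$$
\operatorname{Cap}(A)=\sum_{x\in A}e_A(x),\qquad e_A(x)=\mathbb P(x+S_k\notin A\text{ for all }k\ge1).
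$$
It is translation invariant and at most $|A|$. Write $C_n=\operatorname{Cap}\{S_0,\dots,S_n\}$.

**Theorem** (Asselah, Schapira and Sousi [3]). *For every $d\ge6$ there is $\sigma\in(0,\infty)$ such that, as $n\to\infty$,*
$$
\frac{\operatorname{Var}(C_n)}{n}\to\sigma^2
\qquad\text{and}\qquad
\frac{C_n-\mathbb E C_n}{\sqrt n}\Longrightarrow \sigma\,\mathcal N(0,1).
$$

### Previous work

Jain and Orey [6] proved that $C_n/n$ converges almost surely to a constant $\alpha_d$, which is positive exactly when $d\ge5$. The range $d\ge 6$ in the theorem is optimal. For $d=5$ the correct normalisation is $\sqrt{n\log n}$ (Schapira [11]), and for $d=4$ the limit is not Gaussian [4].

The proof in [3] uses Le Gall's dyadic decomposition [8] and has four further parts.

1. All moments of a cross term are bounded, using pointwise Green function estimates, a rearrangement inequality and a decomposition of space into shells.
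2. Convergence of $\operatorname{Var}(C_n)/n$ is deduced from an a priori variance bound and Hammersley's lemma on almost additive sequences.
3. Positivity of the limit is proved by rebuilding the walk from a walk without double backtracks and an independent geometric clock, as in [2]. This requires a law of large numbers and a cross-term estimate for the auxiliary walk, followed by a two-case analysis of the fluctuations of the clock.
4. A fourth moment bound for $C_n-\mathbb EC_n$ is proved, and the Lindeberg–Feller theorem is applied.

The extensions to stable walks [5] and to groups [10] follow this scheme. Recent work on other functionals of the range [1] also goes through Hammersley's lemma, a higher moment and Lindeberg–Feller. Mathieu and Sisto [9, Theorem 4.2] have a general central limit theorem for almost additive functionals whose additivity defect is bounded in $L^2$. Combined with the moment estimates of [3], it gives a possibly degenerate Gaussian limit for $d\ge7$. For $d=6$ those estimates grow logarithmically and do not give its hypothesis.

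### What is new

The theorem is known. The contribution is the proof, which replaces all four parts above.

* **Part 3 is replaced by one inequality.** For *any* function $F_n=F(\{S_0,\dots,S_n\})$ of the range, in any dimension,
$$
\operatorname{Var}(F_n)\ \ge\ \frac{\lfloor n/3\rfloor}{4d^2-1}\,\bigl(\mathbb EF_n-\mathbb EF_{n-2}\bigr)^2 .
$$
This is Lemma 3, which I have not seen in the literature. It needs no auxiliary walk, clock or law of large numbers.
* **Part 1 is replaced by one conditioning** (Lemma 2). No estimate on the spatial decay of the Green function is used.
* **Parts 2 and 4 are replaced by one telescoping sum** (Section 3). It gives the limit of the variance and the Gaussian limit together, with no a priori variance bound, subadditivity lemma, higher moment or triangular array.

Several ideas are borrowed. The main inequality of Lemma 1 is Proposition 1.2 of [3]; we reprove it through an identity similar to the decomposition formula in [4]. Dyadic splitting is from [8]. Stopping it at a fixed block length, so that the i.i.d. central limit theorem suffices, is done in [9]. The use of double backtracks as a source of variance is from [2], and bounding a variance below by a covariance is the Cramér–Rao device. No result of these papers is used in the proof.

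## 2. Capacity is almost additive along the walk

Fix $d\ge6$. Let $G(x)=\sum_{l\ge0}\mathbb P(S_l=x)$, so that $G(x)=G(-x)$. We use the textbook bound $\sup_x\mathbb P(S_l=x)=O(l^{-d/2})$, see [7, Chapter 2]. Since the walk is symmetric and $d/2\ge3$, there is $K=K(d)$ such that
$$
\mathbb E\,G(x+S_r)=\sum_{l\ge r}\mathbb P(S_l=x)\ \le\ g(r):=\frac{K}{(r+1)^2}
\qquad(x\in\mathbb Z^d,\ r\ge0). \tag{1}
$$
In particular the walk is transient. For finite $A$, let $h_A(x)=\mathbb P(x+S_k\in A\text{ for some }k\ge0)$. Summing over the time and place of the last visit to $A$ gives
$$
h_A(x)=\sum_{y\in A}G(x-y)\,e_A(y). \tag{2}
$$

**Lemma 1.** *For finite $A,B\subset\mathbb Z^d$ we have $\operatorname{Cap}(A)\le\operatorname{Cap}(A\cup B)$ and*
$$
0\le \operatorname{Cap}(A)+\operatorname{Cap}(B)-\operatorname{Cap}(A\cup B)\le 2\sum_{x\in A}\sum_{y\in B}G(x-y).
$$

*Proof.* Let $U=A\cup B$. Using (2) twice, and $h_U=1$ on $A$,
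$$
\sum_{x\in U}e_U(x)h_A(x)=\sum_{y\in A}e_A(y)h_U(y)=\operatorname{Cap}(A).
$$
As $h_A\le1$, this gives the first claim. The same identity holds for $B$. At each point of $U$ one of $h_A,h_B$ equals $1$, so $h_A+h_B-1=h_Ah_B$ on $U$. Hence
$$
\operatorname{Cap}(A)+\operatorname{Cap}(B)-\operatorname{Cap}(U)=\sum_{x\in U}e_U(x)h_A(x)h_B(x).
$$
The right side lies between $0$ and $\sum_{x\in A}h_B(x)+\sum_{x\in B}h_A(x)$. Now apply (2) with $e_A,e_B\le1$. ∎

For an interval $I$ of nonnegative integers, put $C(I)=\operatorname{Cap}\{S_i:i\in I\}$. If $I$ and $J$ are consecutive intervals, meaning $\min J=\max I+1$, put
$$
D(I,J)=C(I)+C(J)-C(I\cup J).
$$

**Lemma 2.** *If $I,J$ are consecutive intervals with at most $2^k$ points each, then*
$$
\mathbb E\bigl[D(I,J)^2\bigr]\le 64K^2(k+2)^2 .
$$

*Proof.* For $u=(i,j)\in I\times J$ let $Y_u=G(S_j-S_i)$. By Lemma 1, $0\le D(I,J)\le2\sum_uY_u$.

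Take $u=(i,j)$ and $v=(i',j')$ in $I\times J$, and let $r=\|u-v\|_\infty$. Since $\max(i,i')<\min(j,j')$, one of the sums $S_j-S_i$ and $S_{j'}-S_{i'}$ begins or ends with $r$ steps that do not occur in the other. Condition on all steps except these $r$ and apply (1). This bounds $\mathbb E[Y_uY_v]$ by $g(r)\,\mathbb EY_u$ or by $g(r)\,\mathbb EY_v$. In either case
$$
\mathbb E[Y_uY_v]\le g(\|u-v\|_\infty)\,(\mathbb EY_u+\mathbb EY_v).
$$
Summing over $u$ and $v$,
$$
\mathbb E\bigl[D(I,J)^2\bigr]\le 8\sum_u\mathbb EY_u\sum_v g(\|u-v\|_\infty).
$$
Put $M=\sum_{0\le r<2^{k+1}}(r+1)g(r)$, so that $M\le K(k+2)$. Given $u$, at most $8(r+1)$ points $v$ satisfy $\|u-v\|_\infty=r$, so the inner sum is at most $8M$. At most $r$ pairs $(i,j)\in I\times J$ satisfy $j-i=r$, so $\sum_u\mathbb EY_u\le M$ by (1). The total is at most $64M^2$. ∎

## 3. The Gaussian limit

Write $\operatorname{sd}(Z)=\sqrt{\operatorname{Var}Z}$, and recall that $\operatorname{sd}$ satisfies the triangle inequality.

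Cut $\{0,\dots,n\}$, starting from the left, into blocks of $2^k$ consecutive points, the last block possibly shorter. Let $T_{n,k}$ be the sum of $C(I)$ over these blocks. Then $T_{n,k}=C_n$ as soon as $2^k>n$.

Passing from $k$ to $k+1$ merges the blocks in pairs, possibly leaving the last one alone. So $T_{n,k}-T_{n,k+1}$ is the sum of $D(I,J)$ over the merged pairs. There are at most $n2^{-k}$ such pairs, because each $J$ starts at a positive multiple of $2^k$. By translation invariance, $D(I,J)$ depends only on the steps $X_t$ with $t-1,t\in I\cup J$, so the terms are independent. Lemma 2 therefore gives
$$
\operatorname{sd}(T_{n,k}-T_{n,k+1})\le 8K(k+2)2^{-k/2}\sqrt n .
$$
Telescoping, we obtain for all $n$ and $k$
$$
\operatorname{sd}(T_{n,k}-C_n)\le\varepsilon_k\sqrt n,
\qquad\text{where }\ \varepsilon_k=8K\sum_{l\ge k}(l+2)2^{-l/2}\xrightarrow[k\to\infty]{}0. \tag{3}
$$

Now fix $k$. Up to a term lying in $[0,2^k]$, the variable $T_{n,k}$ is a sum of $\lfloor (n+1)/2^k\rfloor$ independent copies of the bounded variable $C_{2^k-1}$. Put $s_k=2^{-k/2}\operatorname{sd}(C_{2^k-1})$. By the classical central limit theorem, as $n\to\infty$,
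$$
\frac{\operatorname{sd}(T_{n,k})}{\sqrt n}\to s_k
\qquad\text{and}\qquad
\frac{T_{n,k}-\mathbb ET_{n,k}}{\sqrt n}\Longrightarrow s_k\,\mathcal N(0,1). \tag{4}
$$

By (3) and (4), the lower and upper limits of $\operatorname{sd}(C_n)/\sqrt n$ both lie within $\varepsilon_k$ of $s_k$, for every $k$. Hence they are equal to the same number $\sigma\in[0,\infty)$, and $s_k\to\sigma$.

Since $|e^{\mathrm ia}-e^{\mathrm ib}|\le|a-b|$, the same two displays give, for every real $t$,
$$
\limsup_{n\to\infty}\Bigl|\mathbb E\,e^{\mathrm it(C_n-\mathbb EC_n)/\sqrt n}-e^{-s_k^2t^2/2}\Bigr|\le|t|\,\varepsilon_k .
$$
Letting $k\to\infty$ shows that $(C_n-\mathbb EC_n)/\sqrt n\Rightarrow\sigma\,\mathcal N(0,1)$. It remains to prove that $\sigma>0$.

## 4. The variance is positive

The next lemma holds in every dimension $d\ge1$.

**Lemma 3.** *Let $F$ be any real function on the finite subsets of $\mathbb Z^d$, and let $F_n=F(\{S_0,\dots,S_n\})$. For $n\ge3$,*
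$$
\operatorname{Var}(F_n)\ \ge\ \frac{\lfloor n/3\rfloor}{4d^2-1}\,\bigl(\mathbb EF_n-\mathbb EF_{n-2}\bigr)^2 .
$$

*Proof.* Let $q=\lfloor n/3\rfloor$. For $1\le i\le q$ consider the event
$$
B_i=\{X_{3i-2}=-X_{3i-1}=X_{3i}\}
$$
that the $i$-th triple of steps crosses one edge three times. These events are independent, each of probability $p=(2d)^{-2}$. So $N=\sum_{i=1}^q\mathbf 1_{B_i}$ has variance $qp(1-p)$.

Fix $i$ and delete the steps $X_{3i-1}$ and $X_{3i}$. The remaining steps form a simple random walk of length $n-2$. This walk is independent of $B_i$, because $B_i$ has conditional probability $p$ whatever the remaining steps are. On $B_i$ it has exactly the same range as the original walk. Thus $\mathbb E[F_n\mathbf 1_{B_i}]=p\,\mathbb EF_{n-2}$. Summing over $i$,
$$
\operatorname{Cov}(F_n,N)=-qp\,(\mathbb EF_n-\mathbb EF_{n-2}).
$$
The claim follows from $\operatorname{Cov}(F_n,N)^2\le\operatorname{Var}(F_n)\operatorname{Var}(N)$, since $p/(1-p)=1/(4d^2-1)$. ∎

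Suppose that $\sigma=0$. Lemma 3 with $F=\operatorname{Cap}$ gives $\mathbb EC_n-\mathbb EC_{n-2}\to0$, and hence $\mathbb EC_n=o(n)$.

But $\mathbb EC_n$ grows linearly. Indeed, fix an integer $L\ge1$ and add the points $S_L,S_{2L},\dots,S_{mL}$ one at a time. Lemma 1 gives
$$
C_{mL}\ \ge\ \operatorname{Cap}\{S_L,S_{2L},\dots,S_{mL}\}\ \ge\ m\operatorname{Cap}\{0\}-2\sum_{1\le i<j\le m}G(S_{jL}-S_{iL}).
$$
By (2), $\operatorname{Cap}\{0\}=1/G(0)$. Taking expectations and using (1), we get for every $m\ge1$
$$
\frac{\mathbb EC_{mL}}{m}\ \ge\ \frac1{G(0)}-2\sum_{r\ge1}g(rL)\ \ge\ \frac1{G(0)}-\frac{4K}{L^2}.
$$
For $L$ large the right side is positive, which contradicts $\mathbb EC_n=o(n)$. Hence $\sigma>0$, and the theorem is proved. ∎

**Remark.** The argument also gives an explicit bound. Let $\alpha_d=\lim\mathbb EC_n/n$ be the Jain–Orey constant. Then $\limsup_n(\mathbb EC_n-\mathbb EC_{n-2})\ge2\alpha_d$, so Lemma 3 yields
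$$
\sigma^2\ \ge\ \frac{4\,\alpha_d^2}{3(4d^2-1)} .
$$
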